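\documentclass[11pt,a4paper,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{palatino}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\rest}{{\lfloor}}

\numberwithin{equation}{section}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\title[An elementary proof of a non-homogeneous local $Tb$ theorem]{An elementary proof of the non-homogeneous local $Tb$ theorem for square functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the local $Tb$ theorem of Martikainen, Mourgoglou and Vuorinen for square functions and non-doubling measures, in its full generality. The big pieces $Tb$ theorem is replaced by two pointwise inequalities, whose common error term is controlled by Schur's test. The proof uses no dyadic cubes, martingales or probability, and no Calder\'on--Zygmund or Whitney decomposition.
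\end{abstract}

\maketitle

\section{Introduction}
The \emph{vertical square function} associated with a family of kernels $s_t \colon \R^n \times \R^n \to \C$, $t > 0$, acts on a complex measure $\nu$ by
$$
V\nu(x) = \Big( \int_0^{\infty} |\theta_t \nu(x)|^2\,\frac{dt}{t} \Big)^{1/2}, \qquad \theta_t\nu(x) = \int s_t(x,y)\,d\nu(y).
$$
Given a positive measure $\mu$, one asks whether $V_{\mu} f := V(f\,d\mu)$ is bounded in $L^p(\mu)$. Size estimates for $s_t$ control each scale separately, but summing the scales requires cancellation. A local $Tb$ theorem detects this cancellation from the action of $V$ on one non-degenerate function $b_Q$, or measure $\nu_Q$, for each cube $Q$.

Martikainen, Mourgoglou and Vuorinen \cite[Theorem 1.6]{MMV} proved a very general result of this kind. The measure $\mu$ may be non-doubling, the test objects are measures, and the testing condition is of weak type and allows an exceptional set. The purpose of this paper is to prove the same theorem by elementary means.

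\subsection*{History and context}
Local $Tb$ theorems originate with Christ \cite{Ch}. For square functions and the Lebesgue measure, a global $Tb$ theorem is due to Semmes \cite{Se}. Local versions were used in the solution of the Kato problem \cite{AHLMT}, and Hofmann \cite{Ho} allowed test functions in $L^q$ for any $q > 1$. For non-doubling measures, the case $q = 2$ was settled by Lacey--Martikainen \cite{LM} and the case $1 < q < 2$ by Martikainen--Mourgoglou \cite{MM}. Both papers build on the random dyadic grids of Nazarov--Treil--Volberg \cite{NTV}.

The proof in \cite{MMV} has four parts:
\begin{enumerate}
\item a change of measure from $\mu$ to $|\nu_Q|$ and back, by stopping times;
\item a square function version of the big pieces $Tb$ theorem of \cite{NTV:Vit}, proved with suppression, random grids, good and bad cubes, adapted martingales and Carleson embedding;
\item the non-homogeneous theorem that $L^2$ boundedness implies the weak $(1,1)$ inequality for measures \cite{NTV:IMRN};
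\item Tolsa's good lambda method \cite[Theorem 2.22]{ToBook}.
\end{enumerate}
The last two are quoted there from the theory of singular integrals. The same scheme is applied to other square functions in \cite{CX} and \cite{MMV2}. The recent non-homogeneous $Tb$ theorems for singular integrals in \cite{FV} and \cite{MMP} also rely on suppression and random grids. We dispense with (1), (2) and (3), and give a short proof of (4).

\subsection*{The setting}
Fix $m, \alpha > 0$ and put
$$
p_t(x) = \frac{t^{\alpha}}{(t+|x|)^{m+\alpha}}.
$$
As in \cite{MMV}, the kernels are measurable and satisfy
\begin{align}
|s_t(x,y)| &\lesssim p_t(x-y), \label{eq:size} \\
|s_t(x,y) - s_t(x,z)| &\lesssim (|y-z|/t)^{\alpha}\, p_t(x-y) \quad \text{if } |y-z| < t/2, \label{eq:holy} \\
|s_t(x,y) - s_t(z,y)| &\lesssim (|x-z|/t)^{\alpha}\, p_t(x-y) \quad \text{if } |x-z| < t/2. \label{eq:holx}
\end{align}
A positive Radon measure $\mu$ has \emph{order $m$} if $\mu(B(x,r)) \lesssim r^m$ for every ball. The space of complex Borel measures is $M(\R^n)$, with norm $\|\nu\| = |\nu|(\R^n)$. For a cube $Q$ with side length $\ell(Q)$ we set
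$$
V_Q\nu(x) = \Big( \int_0^{\ell(Q)} |\theta_t \nu(x)|^2\,\frac{dt}{t} \Big)^{1/2}.
$$

\subsection*{Description of the method}
Fix a cube $Q$ and let $\omega$ be the restriction of $\mu$ to $Q$. For a measure $\rho$ we compare $\theta_t \rho$ with $A_t\rho \cdot \theta_t\omega$, where $A_t\rho = (p_t * \rho)/(p_t * \omega)$. The denominator may be very small, but this does no harm because $|\theta_t\omega| \lesssim p_t * \omega$. The error is dominated by a square function $S_{\omega}\rho$ whose kernels have mean zero with respect to $\omega$. We prove that
$$
V_Q\omega \lesssim V_Q\nu_Q + S_{\omega}\nu_Q \qquad \text{and} \qquad V_Q\rho \lesssim V_Q\omega \cdot M_{\omega}\rho + S_{\omega}\rho
$$
on a big piece of $Q$, where $M_{\omega}$ is a maximal function. The big piece comes from one application of Vitali's covering lemma. Schur's test in $L^2(\omega + \rho)$, $\rho \ge 0$, shows directly that $S_{\omega}$ is of weak type $(1,1)$. Hence $V_Q$ is of weak type $(1,1)$ on a big piece of $Q$, and a good lambda inequality completes the proof.

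Several of the ideas have earlier sources. The plan of finding big pieces and then using good lambda is that of \cite{MMV}, as is the idea that a change of measure can make rough data bounded. Subtracting $\theta_t 1$ times an average is the device of Coifman--Meyer \cite{CM}, and using it to pass from $b$ to $1$ is the idea of \cite{Se}. The operator $S_{\omega}$ is a variant of Wilson's intrinsic square function \cite{Wi}, and its coefficients resemble Tolsa's $\alpha$-numbers \cite{ToAlpha}. Almost orthogonality of mean zero Lipschitz functions for non-doubling measures appears in the Riesz systems of Jaye--Nazarov \cite[Appendix B]{JN}. The partition of unity in Lemma \ref{lem:acc} is in the spirit of Harvey--Polking \cite{HP}. To our knowledge, the new points are the grid-free accretivity statement of Lemma \ref{lem:acc}, its pointwise use in Proposition \ref{prop:main}, and the direct proof of the weak type bound in Theorem \ref{thm:S}.

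\subsection*{Formulation of the local $Tb$ theorem}
A cube $Q$ is \emph{$(2,\beta)$-doubling} if $\mu(2Q) \le \beta\mu(Q)$. It has \emph{$C_1$-small boundary} if
$$
\mu(\{x \in 2Q \colon \dist(x, \partial Q) \le \lambda \ell(Q)\}) \le C_1\lambda\mu(2Q), \qquad \lambda > 0.
$$

\begin{thm}[Martikainen--Mourgoglou--Vuorinen]\label{thm:main}
Let $\mu$ have order $m$ in $\R^n$, and let $\beta \ge 9^{n+1}$ and $C_1 \ge 32 \cdot 9^{n+1}$. Fix $B_1, B_2, s \in (0,\infty)$ and $\epsilon_0 \in (0,1)$. Assume that each $(2,\beta)$-doubling cube $Q$ with $C_1$-small boundary comes with a measure $\nu_Q \in M(\R^n)$ and a Borel set $U_Q \subset \R^n$ such that
\begin{enumerate}
\item $\spt \nu_Q \subset Q$;
\item $\nu_Q(Q) = \mu(Q)$;
\item $\|\nu_Q\| \le B_1\mu(Q)$;
\item $|\nu_Q|(A) \le \|\nu_Q\|/(32B_1)$ whenever $A \subset Q$ is Borel and $\mu(A) \le \epsilon_0\mu(Q)$;
\item $|\nu_Q|(U_Q) \le \|\nu_Q\|/(16B_1)$;
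\item $\lambda^s \mu(\{x \in Q \setminus U_Q \colon V_Q\nu_Q(x) > \lambda\}) \le B_2\|\nu_Q\|$ for all $\lambda > 0$.
\end{enumerate}
Then $V_{\mu}$ is bounded in $L^p(\mu)$ for all $1 < p < \infty$.
\end{thm}

Two comments on the statement and the proof are in order.
\begin{itemize}
\item In \cite{MMV} the constants $\beta$ and $C_1$ are required to be large in terms of $n$. We have only made the thresholds explicit.
\item Beyond basic measure theory we use the Marcinkiewicz interpolation theorem and Vitali's lemma: a finite family of balls has a disjoint subfamily whose triples cover the union of the family.
\end{itemize}

Theorem \ref{thm:main} is proved in Section \ref{s:local}, and Section \ref{s:comments} comments on the scope of the argument. The estimate for $S_{\omega}$, which involves neither $V$ nor the testing conditions, is proved in Appendix \ref{s:S}.

\subsection*{Notation}
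The notation $A \lesssim B$ means $A \le CB$, and $A \sim B$ means $A \lesssim B \lesssim A$. The constant $C$ may depend on $n$, $m$, $\alpha$ and the constants in the hypotheses. Cubes have sides parallel to the axes, and $\mu \rest Q$ is the restriction of $\mu$ to $Q$. For a measure $\rho$ we write
$$
\rho(\phi) = \int \phi\,d\rho \qquad \text{and} \qquad P_t\rho(x) = \int p_t(x-y)\,d\rho(y).
$$

\section{The pointwise method and proof of the local $Tb$ theorem}\label{s:local}
We begin with some normalisations. The kernel estimates persist when $\alpha$ is decreased, so we assume $\alpha \le 1$. From now on $|x|$ is the maximum norm, so that the ball $B(x,r)$ is an open cube. Since
\begin{equation}\label{eq:harnack}
p_t(x) \sim p_t(x') \quad \text{if } |x-x'| \le t,
\end{equation}
the size estimate implies the H\"older estimates for increments of size between $ct$ and $t$. Thus \eqref{eq:size}--\eqref{eq:holx} hold in the new norm, and for all increments of size at most $t$. Multiplying $s_t$ by a small constant, we assume that their implicit constants are $1$.

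Summing a geometric series gives, for $1 \le \kappa \le 5$,
\begin{equation}\label{eq:layers}
p_t(x-y) \sim \sum_{j=0}^{\infty} \frac{2^{-j\alpha}}{(2^jt)^m}\, 1_{B(x,\kappa 2^jt)}(y).
\end{equation}
In particular $P_t\mu \lesssim 1$ if $\mu$ has order $m$.

For a positive Radon measure $\omega$ we use the following version of the maximal function of \cite{NTV:IMRN}, where $B$ runs over balls:
$$
M_{\omega}\rho(x) = \sup_{B \ni x} \frac{|\rho|(B)}{\omega(3B)}, \qquad x \in \spt\omega.
$$
Vitali's lemma, applied to finite covers of compact subsets of the level set, gives
\begin{equation}\label{eq:Mweak}
\omega(\{M_{\omega}\rho > \lambda\}) \le \|\rho\|/\lambda.
\end{equation}
By interpolation, $M_{\omega}f := M_{\omega}(f\,d\omega)$ is bounded in $L^p(\omega)$ for $1 < p \le \infty$. Using \eqref{eq:layers} with $\kappa = 1$ and $\kappa = 3$ we also get
\begin{equation}\label{eq:PM}
P_t|\rho|(x) \lesssim M_{\omega}\rho(x)\, P_t\omega(x), \qquad x \in \spt\omega.
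\end{equation}

\begin{defn}\label{defn:S}
Let $\calC(x,t)$ be the class of functions $\phi \colon \R^n \to \C$ such that
$$
|\phi(y)| \le p_t(x-y) \qquad \text{and} \qquad |\phi(y) - \phi(z)| \le (|y-z|/t)^{\alpha}\, p_t(x-y)
$$
for all $y, z$ with $|y-z| \le t$. For a finite positive measure $\omega \ne 0$ and $\rho \in M(\R^n)$ we define
$$
A_t\rho(x) = \frac{P_t\rho(x)}{P_t\omega(x)}, \qquad D_t\rho(x) = \sup_{\phi \in \calC(x,t)} |\rho(\phi) - A_t\rho(x)\,\omega(\phi)|
$$
and
$$
S_{\omega}\rho(x) = \Big( \int_0^{\infty} D_t\rho(x)^2\,\frac{dt}{t} \Big)^{1/2}.
$$
\end{defn}

Since $s_t(x,\cdot) \in \calC(x,t)$, we have
\begin{equation}\label{eq:key}
|\theta_t\omega| \le P_t\omega \qquad \text{and} \qquad |\theta_t\rho - A_t\rho \cdot \theta_t\omega| \le D_t\rho.
\end{equation}
Theorem \ref{thm:S} in the appendix states that, if $\omega$ has order $m$, then
\begin{equation}\label{eq:Sweak}
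\omega(\{S_{\omega}\rho > \lambda\}) \lesssim \|\rho\|/\lambda.
\end{equation}

The next lemma says that a measure with a large integral is non-degenerate at all scales around many points, provided that we may choose the bump function which detects this.

\begin{lem}\label{lem:acc}
Let $\omega$ be a finite positive measure, and let $\nu \in M(\R^n)$ satisfy $\nu(\R^n) = \|\omega\|$. There is a closed set $F$ with $|\nu|(F) \ge \|\omega\|/2$ such that
$$
\sup_{\phi \in \calC(x,t)} |\nu(\phi)| \gtrsim P_t\omega(x) \qquad \text{for all } x \in F,\ t > 0.
$$
\end{lem}

\begin{proof}
A \emph{bump} for a ball $B$ of radius $r$ is a $2/r$-Lipschitz function $\R^n \to [0,1]$ which vanishes outside $4B$. Call $B$ \emph{degenerate} if $|\nu(\phi)| \le \omega(B)/2$ for every bump $\phi$ for $B$. Let $F$ be the complement of the union of all degenerate balls.

Let $K \subset \R^n \setminus F$ be compact. By Vitali's lemma there are disjoint degenerate balls $B(x_j,r_j)$, with $r_1 \ge \dots \ge r_N$, whose triples cover $K$. Take $1/r_j$-Lipschitz functions $\psi_j$ with $1_{B(x_j,3r_j)} \le \psi_j \le 1_{B(x_j,4r_j)}$, and put
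$$
\Psi_0 = 0, \qquad \Psi_j = \max(\psi_1, \dots, \psi_j).
$$
As the radii decrease, both $\Psi_j$ and $\Psi_{j-1}$ are $1/r_j$-Lipschitz. Also $0 \le \Psi_j - \Psi_{j-1} \le \psi_j$, so this difference is a bump for $B(x_j,r_j)$. Therefore
$$
|\nu(\Psi_N)| \le \frac12 \sum_{j=1}^N \omega(B(x_j,r_j)) \le \frac{\|\omega\|}{2}.
$$
Since $1_K \le \Psi_N \le 1$, we get $|\nu|(\R^n \setminus K) \ge |\nu(1-\Psi_N)| \ge \|\omega\|/2$. Exhausting the open set $\R^n \setminus F$ by compact sets gives $|\nu|(F) \ge \|\omega\|/2$.

Now let $x \in F$ and $t > 0$. For $j \ge 0$ the ball $B(x,2^jt)$ is not degenerate. So it has a bump $\phi_j$ such that $\zeta_j\nu(\phi_j) > \omega(B(x,2^jt))/2$ for some $\zeta_j \in \C$ with $|\zeta_j| = 1$. Set
$$
\phi = \sum_{j=0}^{\infty} \frac{2^{-j\alpha}}{(2^jt)^m}\, \zeta_j\phi_j.
$$
By \eqref{eq:layers} we have $\nu(\phi) \gtrsim P_t\omega(x)$. If $|y-z| \le t$, then
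$$
|\phi_j(y)| \le 1_{B(x, 5 \cdot 2^jt)}(y) \quad \text{and} \quad |\phi_j(y) - \phi_j(z)| \le \frac{2|y-z|}{t}\, 1_{B(x,5 \cdot 2^jt)}(y).
$$
Hence \eqref{eq:layers} also shows that $c\phi \in \calC(x,t)$ for a constant $c = c(m,\alpha) > 0$.
\end{proof}

We can now produce the big piece.

\begin{prop}\label{prop:main}
Let $\mu$ have order $m$, and let $Q$ be a cube with $\mu(Q) > 0$. Suppose that $\nu = \nu_Q$ and $U_Q$ satisfy conditions (1)--(6) of Theorem \ref{thm:main}. Then there is a set $G_Q \subset Q \setminus U_Q$ with $\mu(G_Q) \ge \epsilon_0\mu(Q)/2$ such that
\begin{equation}\label{eq:bigpiece}
\mu(\{x \in G_Q \colon V_Q\rho(x) > \lambda\}) \lesssim \|\rho\|/\lambda \qquad \text{for all } \rho \in M(\R^n),\ \lambda > 0.
\end{equation}
\end{prop}

\begin{proof}
Let $\omega = \mu \rest Q$. By (1) and (2), Lemma \ref{lem:acc} applies and gives a set $F$. For $x \in F$ and $t > 0$ the definition of $D_t$ yields
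$$
P_t\omega(x) \lesssim \sup_{\phi \in \calC(x,t)} |\nu(\phi)| \le |A_t\nu(x)|\,P_t\omega(x) + D_t\nu(x).
$$
We multiply this by $|\theta_t\omega(x)|/P_t\omega(x) \le 1$ and use \eqref{eq:key}:
$$
|\theta_t\omega(x)| \lesssim |A_t\nu(x)\,\theta_t\omega(x)| + D_t\nu(x) \le |\theta_t\nu(x)| + 2D_t\nu(x).
$$
Consequently
\begin{equation}\label{eq:bto1}
V_Q\omega \lesssim V_Q\nu + S_{\omega}\nu \quad \text{on } F.
\end{equation}

Let $F_0 = (F \cap Q) \setminus U_Q$. By (1), (3) and (5),
$$
|\nu|(F_0) \ge \frac{\mu(Q)}{2} - \frac{\mu(Q)}{16} > \frac{\mu(Q)}{32} \ge \frac{\|\nu\|}{32B_1},
$$
so (4) forces $\mu(F_0) > \epsilon_0\mu(Q)$. Define
$$
G_Q = \{x \in F_0 \cap \spt\omega \colon V_Q\nu(x) \le \Lambda \text{ and } S_{\omega}\nu(x) \le \Lambda\}.
$$
By (3), (6) and \eqref{eq:Sweak},
$$
\mu(F_0 \setminus G_Q) \le (B_2\Lambda^{-s} + C\Lambda^{-1})B_1\mu(Q) \le \epsilon_0\mu(Q)/2
$$
for a large enough constant $\Lambda \lesssim 1$. Then $\mu(G_Q) \ge \epsilon_0\mu(Q)/2$, and $V_Q\omega \lesssim 1$ on $G_Q$ by \eqref{eq:bto1}.

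Finally, for any $\rho \in M(\R^n)$ the estimates \eqref{eq:key} and \eqref{eq:PM} give
$$
V_Q\rho \le V_Q\omega \cdot \sup_{t > 0} |A_t\rho| + S_{\omega}\rho \lesssim M_{\omega}\rho + S_{\omega}\rho \quad \text{on } G_Q.
$$
So \eqref{eq:bigpiece} follows from \eqref{eq:Mweak} and \eqref{eq:Sweak}.
\end{proof}

It remains to pass from big pieces to $L^p$ bounds. Fix $\beta$ and $C_1$ as in Theorem \ref{thm:main}, and call a cube \emph{regular} if it has positive measure, is $(2,\beta)$-doubling and has $C_1$-small boundary. The following lemma combines standard facts about such cubes (compare \cite{ToBook}).

\begin{lem}\label{lem:cube}
Let $\mu$ have order $m$, $x \in \spt\mu$ and $r > 0$. There are $R \ge r$ and a regular cube $Q$ such that $B(x,R) \subset Q \subset B(x,2R)$,
\begin{equation}\label{eq:cube}
\mu(B(x,9R)) \le 9^{n+1}\mu(Q) \qquad \text{and} \qquad P_t\mu(x) \lesssim (t/R)^{\alpha/2} \quad \text{for } t \ge r.
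\end{equation}
\end{lem}

\begin{proof}
We have $m \le n$, since otherwise splitting a cube into small subcubes would show that $\mu = 0$. The function $u \mapsto u^{-m-\alpha/2}\mu(B(x,u))$ is positive and bounded on $[r,\infty)$. Choose $R \ge r$ at which it is at least half of its supremum. Then
$$
\mu(B(x,u)) \le 2(u/R)^{m+\alpha/2}\mu(B(x,R)) \lesssim u^m (u/R)^{\alpha/2}, \qquad u \ge r.
$$
By \eqref{eq:layers} this gives the bound for $P_t\mu(x)$. It also gives $\mu(B(x,9R)) \le 9^{n+1}\mu(B(x,R))$. So every cube $Q$ with centre $x$ and side length $2a$, $R < a < 2R$, has all the required properties except possibly the small boundary.

Let $\tau$ be the image of $\mu \rest B(x,4R)$ under $y \mapsto |y-x|$. Apply \eqref{eq:Mweak} to $\tau$ and the Lebesgue measure on $\R$, at the level $4\|\tau\|/(3R)$. We find $a \in (R,2R)$ such that
$$
\tau([a-h,a+h]) \le 8h\|\tau\|/R \qquad \text{for all } h > 0.
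$$
For the corresponding cube we have $2Q \subset B(x,4R)$ and $\dist(y,\partial Q) \ge \big||y-x|-a\big|$. Taking $h = \lambda\ell(Q) \le 4\lambda R$ gives
$$
\mu(\{y \in 2Q \colon \dist(y,\partial Q) \le \lambda\ell(Q)\}) \le 32\lambda\,\mu(B(x,4R)) \le C_1\lambda\mu(Q),
$$
as required.
\end{proof}

Next comes the square function form of Tolsa's good lambda method. We compare $\{V_{\mu}f > \lambda\}$ with the thin band where $V_{\mu}f$ is close to $\lambda$. This allows \eqref{eq:Mweak} to take the place of a Whitney decomposition.

\begin{thm}\label{thm:goodlambda}
Let $\mu$ have order $m$. Suppose that every regular cube $Q$ contains a set $G_Q$ which satisfies $\mu(G_Q) \gtrsim \mu(Q)$ and \eqref{eq:bigpiece}, with constants independent of $Q$. Then $V_{\mu}$ is bounded in $L^p(\mu)$ for all $1 < p < \infty$.
\end{thm}

\begin{proof}
Let $f \in L^p(\mu)$, and abbreviate $Vf = V_{\mu}f$, $Mf = M_{\mu}f$ and $\theta_tf = \theta_t(f\,d\mu)$. By \eqref{eq:PM},
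\begin{equation}\label{eq:single}
|\theta_tf(x)| \le P_t(|f|\,d\mu)(x) \lesssim Mf(x)\,P_t\mu(x) \lesssim Mf(x), \qquad x \in \spt\mu.
\end{equation}
Replacing $s_t$ by $1_{[1/N,N]}(t)s_t$ preserves the hypotheses. By monotone convergence it suffices to treat these kernels, with bounds independent of $N$. For them $\|Vf\|_{L^p(\mu)} < \infty$ by \eqref{eq:single}.

Let $\lambda > 0$, and let $x \in \spt\mu$ satisfy $Vf(x) > \lambda$ and $Mf(x) < \infty$. Put
$$
V^rf = \Big( \int_r^{\infty} |\theta_tf|^2\,\frac{dt}{t} \Big)^{1/2}.
$$
By continuity there is $r > 0$ with $V^rf(x) = \lambda$. Take $R$ and $Q$ from Lemma \ref{lem:cube}. Write $\ell = \ell(Q) \in [2R,4R]$, and split $f\,d\mu = \rho + \rho'$ with $\rho = f1_{B(x,3R)}\,d\mu$. For $y \in Q$ we have
\begin{align*}
|\theta_tf(x)| &\lesssim (t/\ell)^{\alpha/2}Mf(x), && r \le t \le \ell, \\
|\theta_tf(y) - \theta_tf(x)| &\lesssim (\ell/t)^{\alpha}Mf(x), && t \ge \ell, \\
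|\theta_t\rho'(y)| &\lesssim (t/\ell)^{\alpha}Mf(x), && t \le \ell.
\end{align*}
All three follow from \eqref{eq:single}. The first also uses \eqref{eq:cube}, and the second uses \eqref{eq:holx}. For the third, note that $z \notin B(x,3R)$ implies $|y-z| \gtrsim \ell + |x-z|$, and so $p_t(y-z) \lesssim (t/\ell)^{\alpha}p_{\ell}(x-z)$. Taking norms in $L^2(dt/t)$, we obtain
\begin{align*}
|Vf(y) - \lambda| &\le V_Q(f\,d\mu)(y) + |V^{\ell}f(y) - V^{\ell}f(x)| + |V^{\ell}f(x) - V^rf(x)| \\
&\le V_Q\rho(y) + CMf(x).
\end{align*}
Moreover, $\|\rho\| \le Mf(x)\mu(B(x,9R)) \lesssim Mf(x)\mu(G_Q)$. So \eqref{eq:bigpiece} shows that $V_Q\rho \lesssim Mf(x)$ on at least half of $G_Q$. Thus there are constants $L, c > 0$, independent of $f$, $x$, $\lambda$ and $N$, such that
\begin{equation}\label{eq:band}
\mu(\{y \in B(x,3R) \colon |Vf(y) - \lambda| \le L\,Mf(x)\}) > c\,\mu(B(x,9R)).
\end{equation}

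For $0 < \epsilon < 1$ let $E_{\lambda} = \{|Vf - \lambda| \le \epsilon\lambda\}$. If $x \in \spt\mu$, $Vf(x) > \lambda$ and $L\,Mf(x) \le \epsilon\lambda$, then $M1_{E_{\lambda}}(x) > c$ by \eqref{eq:band}. Hence \eqref{eq:Mweak} gives
$$
\mu(\{Vf > \lambda\}) \le c^{-1}\mu(E_{\lambda}) + \mu(\{L\,Mf > \epsilon\lambda\}).
$$
A point $y$ lies in $E_{\lambda}$ exactly when $Vf(y)/(1+\epsilon) \le \lambda \le Vf(y)/(1-\epsilon)$. Integrating against $p\lambda^{p-1}\,d\lambda$ therefore yields
$$
\|Vf\|_{L^p(\mu)}^p \le \frac{(1-\epsilon)^{-p} - (1+\epsilon)^{-p}}{c}\,\|Vf\|_{L^p(\mu)}^p + \Big(\frac{L}{\epsilon}\Big)^p\|Mf\|_{L^p(\mu)}^p.
$$
For small $\epsilon = \epsilon(p,c)$ the first term on the right is absorbed by the left side, and the boundedness of $M$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:main}, every regular cube contains a set $G_Q$ as required in Theorem \ref{thm:goodlambda}, and that theorem gives the conclusion.
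\end{proof}

\section{Comments on the scope of the method}\label{s:comments}
Condition (6) was used at one level only. It can be replaced by
$$
\mu(\{x \in Q \setminus U_Q \colon V_Q\nu_Q(x) > \Lambda_0\}) \le \epsilon_0\mu(Q)/4
$$
for some $\Lambda_0$ independent of $Q$: just take $\Lambda \ge \Lambda_0$ in the definition of $G_Q$. One-level conditions for singular integrals are studied in \cite{MMP}. As in \cite{MMV}, the regularity \eqref{eq:holx} in the $x$ variable is needed only in the good lambda step.

The paper \cite{MMV} also records analogues of its main theorem for maximal truncations of antisymmetric singular integrals. We make no claim about those. Our proof of \eqref{eq:bto1} takes absolute values at each scale, which is harmless for a square function but would destroy the cancellation between the scales of a singular integral.

\appendix
\section{The weak type estimate for $S_{\omega}$}\label{s:S}
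Here we prove \eqref{eq:Sweak}. From Section \ref{s:local} we use only the normalisations, the estimates \eqref{eq:harnack}--\eqref{eq:PM} and Definition \ref{defn:S}.

\begin{thm}\label{thm:S}
Let $\omega \ne 0$ be a finite measure of order $m$. Then
$$
\omega(\{S_{\omega}\rho > \lambda\}) \lesssim \|\rho\|/\lambda \qquad \text{for all } \rho \in M(\R^n),\ \lambda > 0.
$$
The implicit constant depends only on $m$, $\alpha$ and the growth constant of $\omega$.
\end{thm}

\begin{proof}
Let $(\Phi_j)$ be a sequence in $\calC(0,1) \subset C_0(\R^n)$ which is dense in this class in the uniform norm. The supremum defining $D_t\rho(x)$ may be restricted to the functions $t^{-m}\Phi_j((\cdot-x)/t)$, so it is a Borel function of $(x,t)$. Let $\phi_{x,t}$ be the first of these functions which gives at least half of the supremum. This choice is also Borel.

By sublinearity and homogeneity we may assume that $\rho \ge 0$ and $\lambda = 1$. Put
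$$
\sigma = \omega + \rho, \qquad E = \{x \in \spt\omega \colon M_{\omega}\rho(x) \le 1\}.
$$
By \eqref{eq:Mweak} we have $\omega(\R^n \setminus E) \le \|\rho\|$. So by Chebyshev's inequality it suffices to prove
\begin{equation}\label{eq:goal}
\int_E \int_0^{\infty} D_t\rho(x)^2\,\frac{dt}{t}\,d\omega(x) \lesssim \|\rho\|.
\end{equation}

We first pass to functions which have mean zero with respect to $\sigma$. Let
$$
k_{x,t} = \phi_{x,t} - \frac{\sigma(\phi_{x,t})}{P_t\sigma(x)}\,p_t(x-\cdot), \qquad \text{so that } \sigma(k_{x,t}) = 0.
$$
The fraction has modulus at most $1$. By the mean value theorem and \eqref{eq:harnack}, a fixed multiple of $p_t(x-\cdot)$ lies in $\calC(x,t)$. Hence so does a fixed multiple of $k_{x,t}$. Expanding $\sigma = \omega + \rho$ gives the identity
$$
\rho(k_{x,t}) = \frac{P_t\omega(x)}{P_t\sigma(x)}\big[\rho(\phi_{x,t}) - A_t\rho(x)\,\omega(\phi_{x,t})\big].
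$$
On $E$ we have $P_t\sigma \lesssim P_t\omega$ by \eqref{eq:PM}, and therefore
\begin{equation}\label{eq:Dk}
D_t\rho(x) \lesssim |\rho(k_{x,t})|, \qquad x \in E.
\end{equation}

Next we show that these functions are almost orthogonal in $L^2(\sigma)$, whose inner product we denote by $\langle \cdot, \cdot \rangle$. Let $q_t(x) = t^{\alpha/2}(t+|x|)^{-m-\alpha/2}$, so that $p_t \le q_t$. For $x \in E$ we have $\sigma(B(x,r)) \le 2\omega(B(x,3r)) \lesssim r^m$. Thus \eqref{eq:layers}, with $\alpha/2$ in place of $\alpha$, gives
\begin{equation}\label{eq:q}
\int q_t(x-y)\,d\omega(y) \lesssim 1 \ \ (x \in \R^n), \qquad \int q_t(x-y)\,d\sigma(y) \lesssim 1 \ \ (x \in E).
\end{equation}
For all $x,y,z \in \R^n$ and $u > 0$ we have
$$
|k_{z,u}(y) - k_{z,u}(x)| \lesssim (|x-y|/u)^{\alpha/2}\,[q_u(z-x) + q_u(z-y)].
$$
This follows from the H\"older bound if $|x-y| \le u$, and from the size bound otherwise. Since $\sigma(k_{x,t}) = 0$ and $|x-y|^{\alpha/2}p_t(x-y) \le t^{\alpha/2}q_t(x-y)$, we get
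$$
|\langle k_{x,t}, k_{z,u} \rangle| \lesssim \Big(\frac{t}{u}\Big)^{\alpha/2} \int q_t(x-y)\,[q_u(z-x) + q_u(z-y)]\,d\sigma(y).
$$
For $x, z \in E$ it follows from \eqref{eq:q} that
$$
|\langle k_{x,t}, k_{z,u} \rangle| \lesssim \Big(\frac{t}{u}\Big)^{\alpha/2} \Big[ q_u(z-x) + \int q_t(x-y)\,q_u(z-y)\,d\sigma(y) \Big].
$$
Fix either one of the points $x, z$ in $E$, and integrate the last bracket with respect to $\omega$ in the other. By Fubini's theorem and \eqref{eq:q} the result is $\lesssim 1$ in both cases. We use the estimate as it stands for $t \le u$, and with $(x,t)$ and $(z,u)$ interchanged for $t > u$. For $x \in E$ and $t > 0$ this gives
\begin{equation}\label{eq:schur}
\int_0^{\infty} \int_E |\langle k_{x,t}, k_{z,u} \rangle|\,d\omega(z)\,\frac{du}{u} \lesssim \int_0^{\infty} \min\Big(\frac{t}{u}, \frac{u}{t}\Big)^{\alpha/2}\,\frac{du}{u} \lesssim 1.
\end{equation}

We conclude with Schur's test. Write $\xi = (x,t)$ for the points of $X = E \times (0,\infty)$, and $d\xi = d\omega(x)\,dt/t$. Let $g$ be a bounded Borel function on $X$ which vanishes for $t$ outside a compact subset of $(0,\infty)$, and set $h = \int_X g(\xi)k_{\xi}\,d\xi$. By \eqref{eq:schur},
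$$
\|h\|_{L^2(\sigma)}^2 \le \int_X \int_X \frac{|g(\xi)|^2 + |g(\xi')|^2}{2}\,|\langle k_{\xi}, k_{\xi'} \rangle|\,d\xi\,d\xi' \lesssim \|g\|_{L^2(X)}^2.
$$
Since $\rho \le \sigma$, the Cauchy--Schwarz inequality gives
$$
\Big| \int_X g(\xi)\,\rho(k_{\xi})\,d\xi \Big| = |\rho(h)| \le \|\rho\|^{1/2}\|h\|_{L^2(\sigma)} \lesssim \|\rho\|^{1/2}\|g\|_{L^2(X)}.
$$
By duality $\int_X |\rho(k_{\xi})|^2\,d\xi \lesssim \|\rho\|$. Together with \eqref{eq:Dk}, this proves \eqref{eq:goal}.
\end{proof}

\end{document}
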